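\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\def\R{{\mathbb R}}
\def\Q{{\mathcal Q}}
\def\T{{\mathcal T}}
\def\Reg{{\mathcal R}}
\def\HS{{\R^{n+1}_+}}

\newcommand{\CVD}{\hfill $\rule{2.5mm}{2.5mm}$}
\newcommand{\PF}{\noindent{\bf Proof. }}

\title[Symmetry with one test function]{
Fractional phase transitions\\
and boundary reactions:\\
symmetry with one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sire and Valdinoci on the
one-dimensional symmetry of bounded stable solutions of
$$
\left\{\begin{array}{ll}
-{\rm div}\,(\mu(x)\nabla u)+g(x,u)=0 & \mbox{in }\R^2\times(0,+\infty),\\
-\mu(x)u_x=f(u) & \mbox{on }\R^2\times\{0\},
\end{array}\right.
$$
and of its consequence, the De Giorgi conjecture for
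$(-\Delta)^s v=f(v)$ in the plane, for all $s\in(0,1)$ and all locally
Lipschitz $f$.

Stability is tested on the length of a vector made of the incremental
quotients of $u$ and of one additional cutoff function. The argument needs
no elliptic regularity, maximum principle, Liouville theorem or analysis
of level sets.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The subject of this note is the equation
\begin{equation}\label{FL}
(-\Delta)^s v=f(v)\qquad\mbox{in }\R^n,
\end{equation}
where $s\in(0,1)$ and, for a bounded $C^2$ function $v$ and up to a
positive factor,
$$ (-\Delta)^s v(y)=\int_{\R^n}
\frac{2v(y)-v(y+z)-v(y-z)}{|z|^{n+2s}}\,dz .$$
By analogy with a conjecture of De Giorgi \cite{DeG}, proved for the
Laplacian in the plane in \cite{GG, BCN} and in $\R^3$ in \cite{AC}, one
asks whether bounded monotone solutions depend on a single variable.

The extension of Caffarelli and Silvestre \cite{CafS} turns \eqref{FL}
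into the case $\mu=x^{1-2s}$, $g=0$ of the boundary reaction problem
\begin{equation}\label{BR}
\left\{\begin{array}{ll}
-{\rm div}\,(\mu(x)\nabla u)+g(x,u)=0 &
\mbox{in }\HS:=\R^n\times(0,+\infty),\\
-\mu(x)u_x=f(u) & \mbox{on }\partial\HS,
\end{array}\right.
\end{equation}
where points are written $X=(y,x)$ with $y\in\R^n$ and $x>0$.
Sire and Valdinoci \cite{SV} showed that, for $n=2$, bounded stable
solutions of \eqref{BR} are one-dimensional in $y$, and they deduced a
positive answer for \eqref{FL} in the plane. Our aim is to prove these
results, in the same generality, by a simpler argument.
\bigskip

Several proofs are available. The one in \cite{SV} estimates the second
derivatives of $u$ up to the boundary, justifies the use of the linearized
equation by a density theorem in weighted Sobolev spaces, bounds the
curvatures of the level sets, and ends with a classification of level sets
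taken from \cite{FSV}. This last step is performed for one value of $x$ at
a time, and so does not by itself show that the direction of symmetry is
independent of~$x$.

For the weight $x^{1-2s}$ and smoother $f$, Cabr\'e and Sol\`a-Morales
\cite{CSM} (when $s=1/2$) and Cabr\'e and Sire \cite{CS} construct a
positive solution of the linearized problem, relying on regularity theory
and on a Harnack inequality, and then apply a Liouville theorem. Savin and
Valdinoci \cite{SaV} work with piecewise domain deformations: they lower
the energy of the maximum of $u$ and a translate of $u$ by rounding a
corner, which is found with the Hopf Lemma. Gui and Li \cite{GL} obtain the
symmetry for \eqref{FL} from $BV$ and energy estimates. Finally, Dipierro,
Gon\c{c}alves da Silva, Poggesi and Valdinoci \cite{DGPV}, following Farina
\cite{Far03}, prove a Liouville theorem for the argument of
$u_{y_1}+iu_{y_2}$. Their proof is short, but it requires monotonicity
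rather than stability, as well as $C^1$ data and smoothness of $u$ up to
the boundary.
\bigskip

We work under the following structural assumptions, denoted by $(S)$:
\begin{itemize}
\item $\mu$ is positive, and both $\mu$ and $1/\mu$ belong to $L^1((0,r))$
for all $r>0$;
\item $g$ is measurable and, for all $r,M>0$, the function $g(\cdot,0)$ is
in $L^\infty((0,r))$ and $g(x,\cdot)$ is Lipschitz on $[-M,M]$, uniformly
in $x\in(0,r)$;
\item $f$ is locally Lipschitz.
\end{itemize}
These follow from the assumptions of \cite{SV}, where $\mu$ is also
required to be an $A_2$ weight, locally bounded away from zero and
infinity.

Let $B_R^+:=\{X\in\HS:|X|<R\}$. As in \cite{SV}, the class $\T$ of test
functions consists of the bounded, locally Lipschitz $\xi:\HS\to\R$ that
vanish outside some $B_R^+$ and satisfy $\mu|\nabla\xi|^2\in L^1(\HS)$.
A bounded function $u$, with $\mu|\nabla u|^2\in L^1(B_R^+)$ for all $R$,
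is a weak solution of \eqref{BR} if
\begin{equation}\label{weak}
\int_\HS\mu\nabla u\cdot\nabla\xi+\int_\HS g(x,u)\,\xi
=\int_{\partial\HS}f(u)\,\xi\qquad\mbox{for all }\xi\in\T.
\end{equation}
It is stable if, for all $\xi\in\T$,
\begin{equation}\label{stab}
\Q(\xi):=\int_\HS\mu|\nabla\xi|^2+\int_\HS g_u(x,u)\,\xi^2
-\int_{\partial\HS}f'(u)\,\xi^2\ \ge\ 0 .
\end{equation}
Boundary values are limits as $x\to0^+$. They exist for a.e.\ $y$, since
$u_x$ and $\xi_x$ are in $L^1(B_R^+)$ by $(S)$ and the Cauchy-Schwarz
inequality. Where the derivatives $f'$ and $g_u$ do not exist they may be
given any values, provided that the coefficients $f'(u)$ and $g_u(x,u)$
are measurable and bounded on bounded sets.

By a \emph{cutoff} we mean a Lipschitz function on $\HS$ with bounded
support; cutoffs belong to $\T$. For a vector function $Z$, we write
$|\nabla Z|^2$ for the sum of the squares of all the first derivatives of
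its components.
\bigskip

The first result is an inequality of Poincar\'e type with two independent
cutoffs.

\begin{thm}\label{T1}
Assume $(S)$. Let $u\in C^2(\HS)$ be a bounded stable weak solution
of \eqref{BR} such that
\begin{equation}\label{Lip}
\nabla_y u\in L^\infty(B_R^+)\qquad\mbox{for all }R>0.
\end{equation}
Given two cutoffs $\phi$ and $\psi$, let
$Z:=(\phi\nabla_y u,\psi):\HS\to\R^{n+1}$. Then
\begin{equation}\label{main}
\int_{\{Z\ne0\}}\mu\,|Z|^2\,\Big|\nabla\frac{Z}{|Z|}\Big|^2
\ \le\ \int_\HS\mu\,|\nabla_y u|^2|\nabla\phi|^2+\Q(\psi).
\end{equation}
\end{thm}

The choice $\psi=0$ gives the geometric formula of \cite[Theorem 1]{SV},
as we check at the end of Section \ref{S2}. That choice only controls the
direction of $\nabla_y u$ away from the set $\{\nabla_y u=0\}$, and
something else is then needed to cross this set. If instead $\psi=1$ on a
ball, $Z$ has no zeros there. The price is the term $\Q(\psi)$, but this
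term does not grow when $\phi$ is multiplied by a large constant. This
observation is enough to prove the main result, which is
\cite[Theorem 2]{SV}:

\begin{thm}\label{T2}
Let $u$ be as in Theorem \ref{T1}, with $n=2$. Assume that
\begin{equation}\label{mu}
\int_0^R\mu(x)\,dx\le CR^2\qquad\mbox{for some $C$ and all }R\ge1,
\end{equation}
and that either
\begin{equation}\label{g1}
\int_0^{+\infty}\sup_{|t|\le M}|g(x,t)|\,dx<+\infty\qquad
\mbox{for all }M>0,
\end{equation}
or
\begin{equation}\label{g2}
g(x,t)\,t\ge0\qquad\mbox{for all $x>0$ and }t\in\R.
\end{equation}
Then $u(y,x)=u_o(\omega\cdot y,x)$ for all $y\in\R^2$ and $x\ge0$, where
$\omega\in{\rm S}^1$ is a fixed vector and
$u_o:\R\times[0,+\infty)\to\R$ is nondecreasing in its first variable.
\end{thm}

Theorem \ref{T6} below gives the same conclusion in every dimension under
a bound on the energy. For equation \eqref{FL} we recover
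\cite[Theorem 3]{SV}:

\begin{thm}\label{T3}
Let $s\in(0,1)$, let $f$ be locally Lipschitz, and let $v\in C^2(\R^2)$
be a bounded solution of \eqref{FL}. If $f=0$, or if $v_{y_2}>0$ in
$\R^2$, then $v(y)=v_o(\omega\cdot y)$ for some $\omega\in{\rm S}^1$ and
some $v_o:\R\to\R$.
\end{thm}

Several of the ideas that we use are known. Testing stability on the length
of the gradient times a cutoff is due to Sternberg and Zumbrun \cite{SZ},
and was applied to symmetry problems in \cite{Far02, FSV, SV}. The
inequality $|\nabla|Z||\le|\nabla Z|$ is the convexity inequality for
gradients \cite[Theorem 7.8]{LL}, a familiar tool for the uniqueness of
ground states. The principle that functions along which $\Q$ tends to zero
single out a ground state belongs to criticality theory \cite{PT, Pin},
and our component $\psi$ plays a role similar to that of the rounding of
the corner in \cite{SaV}. The energy estimate of Lemma \ref{L4} is the one
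in \cite{SV}, the logarithmic cutoff is classical, and so is the passage
from monotonicity to stability (see \cite{MP}); we include the proofs.

The simplification comes from two points. One is the use of the component
$\psi$, which we have not found in earlier proofs. It takes the place of
the level set analysis, of the positive solution and of the Hopf Lemma. The
other is that stability is applied directly to incremental quotients. Thus
the equation is never differentiated, and second derivatives are never
estimated near the boundary.

Besides Rademacher's Theorem and basic integration theory, the proofs of
Theorems \ref{T1} and \ref{T2} use only the following textbook fact
\cite[Theorem 6.19]{LL}: if $w$ is a locally Lipschitz real function on an
open set and $E\subset\R$ has measure zero, then
\begin{equation}\label{null}
\nabla w=0\qquad\mbox{a.e.\ in }w^{-1}(E).
\end{equation}
For Theorem \ref{T3} we also use the explicit Poisson kernel
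of \cite{CafS}.

\section{Two estimates for equation \eqref{BR}}\label{S1}

In this section $u\in C^2(\HS)$ is a bounded weak solution satisfying
\eqref{Lip}, and $(S)$ is in force; stability is not assumed. We let
$$\tau_R(X):=\min\big\{1,\ (2-|X|/R)^+\big\}.$$

\begin{lemma}\label{L4}
If $n=2$, \eqref{mu} holds, and one of \eqref{g1} and \eqref{g2} holds,
then $\int_{B_R^+}\mu|\nabla u|^2\le CR^2$ for some $C$ and all $R\ge1$.
\end{lemma}

\PF We take $\xi=u\tau_R^2$ in \eqref{weak}. By Young's inequality,
$$ \frac12\int_{\R^3_+}\mu\tau_R^2|\nabla u|^2\le
2\int_{\R^3_+}\mu u^2|\nabla\tau_R|^2
+\int_{\partial\R^3_+}f(u)\,u\,\tau_R^2
-\int_{\R^3_+}g(x,u)\,u\,\tau_R^2 .$$
Now $u$ is bounded, $|\nabla\tau_R|\le1/R$, and $\tau_R$ vanishes unless
$|y|<2R$ and $x<2R$. Hence each term on the right is at most $CR^2$: the
first by \eqref{mu}, the second by the boundedness of $f(u)u$, and the
third by \eqref{g1} or \eqref{g2}.~\CVD
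\medskip

For $h\in(0,1)$ and $j=1,\dots,n$, let
$$D_j^hw(y,x):=\frac{w(y+he_j,x)-w(y,x)}{h}.$$
Horizontal translates of $u$ are weak solutions too. By subtraction, for
all $\xi\in\T$,
\begin{equation}\label{diff}
\int_\HS\mu\nabla D_j^hu\cdot\nabla\xi+\int_\HS D_j^h[g(x,u)]\,\xi
=\int_{\partial\HS}D_j^h[f(u)]\,\xi .
\end{equation}
By \eqref{Lip}, $u(\cdot,x)$ is locally Lipschitz for every $x\ge0$, and
$D_j^hu$, $D_j^h[f(u)]$, $D_j^h[g(x,u)]$ are bounded on bounded sets,
uniformly in $h$. As $h\to0$ we have, for each fixed $x$ and a.e.\ $y$,
\begin{equation}\label{chain}
D_j^hu\to u_{y_j},\qquad D_j^h[f(u)]\to f'(u)u_{y_j},\qquad
D_j^h[g(x,u)]\to g_u(x,u)u_{y_j}
\end{equation}
(the first two for $x\ge0$, the last for $x>0$). Indeed, where
$u_{y_j}=0$ this follows from the Lipschitz bounds, while at a.e.\ point
where $u_{y_j}\ne0$ the functions $f$ and $g(x,\cdot)$ are differentiable
at the value $u(y,x)$, by \eqref{null}.

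\begin{lemma}\label{L5}
For every cutoff $\phi$ and every $j$,
$$\lim_{h\to0}\Q(\phi D_j^hu)=\int_\HS\mu\,u_{y_j}^2|\nabla\phi|^2.$$
\end{lemma}

\PF Let $w:=D_j^hu$. Both $\phi w$ and $\phi^2w$ are in $\T$, and
$$|\nabla(\phi w)|^2=w^2|\nabla\phi|^2+\nabla w\cdot\nabla(\phi^2w).$$
Therefore \eqref{diff}, with $\xi=\phi^2w$, gives
\begin{align*}
\Q(\phi w)=\int_\HS\mu w^2|\nabla\phi|^2
&+\int_\HS\phi^2w\,\big(g_u(x,u)w-D_j^h[g(x,u)]\big)\\
&-\int_{\partial\HS}\phi^2w\,\big(f'(u)w-D_j^h[f(u)]\big).
\end{align*}
The claim follows from \eqref{chain} by dominated convergence.~\CVD

\section{Proof of Theorem \ref{T1}}\label{S2}

Let $Z_h:=(\phi D_1^hu,\dots,\phi D_n^hu,\psi)$. The components of $Z_h$
are in $\T$, and so is $|Z_h|$, because
$\big|\nabla|Z_h|\big|\le|\nabla Z_h|$ a.e. We add up the values of $\Q$
on the components and subtract $\Q(|Z_h|)$. The terms with $f'$ and $g_u$
cancel, and $\Q(|Z_h|)\ge0$ by \eqref{stab}. Hence
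$$\int_\HS\mu\,\Big(|\nabla Z_h|^2-\big|\nabla|Z_h|\big|^2\Big)
\ \le\ \sum_{j=1}^n\Q(\phi D_j^hu)+\Q(\psi).$$
As $h\to0$, the right hand side tends to that of \eqref{main}, by
Lemma \ref{L5}. On the left, the integrand is nonnegative. Since
$u\in C^2$, we have $Z_h\to Z$ and $\nabla Z_h\to\nabla Z$ a.e. So, a.e.\
in $\{Z\ne0\}$, the integrand tends to
$$\mu\,\Big(|\nabla Z|^2-\big|\nabla|Z|\big|^2\Big)
=\mu\,|Z|^2\,\Big|\nabla\frac Z{|Z|}\Big|^2 .$$
Fatou's Lemma now gives \eqref{main}.~\CVD
\medskip

Although we shall not need it, let us see how the geometric formula of
\cite{SV} follows. On the open set
$$\Reg:=\{X\in\HS:\nabla_y u(X)\ne0\},$$
let $\nu:=\nabla_yu/|\nabla_yu|$ be the normal to the level sets $L$ of
$u(\cdot,x)$. Let ${\mathcal K}^2$ be the sum of the squares of their
principal curvatures and $\nabla_L$ the tangential gradient. The
derivatives of $\nu$ along $L$ contribute ${\mathcal K}^2$ to
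$|\nabla\nu|^2$, and the derivative of $\nu$ in the direction $\nu$ is
$\nabla_L|\nabla_yu|/|\nabla_yu|$. Thus \eqref{main} with $\psi=0$ yields
$$\int_\Reg\mu\,\phi^2\Big({\mathcal K}^2|\nabla_yu|^2+
\big|\nabla_L|\nabla_yu|\big|^2\Big)
\le\int_\HS\mu\,|\nabla_yu|^2|\nabla\phi|^2 .$$

\section{Proof of Theorem \ref{T2}}\label{S3}

In view of Lemma \ref{L4}, Theorem \ref{T2} is a particular case of the
next statement. The idea is to look at the graph of $\lambda u(\cdot,x)$,
whose normal is defined everywhere, and to let $\lambda\to+\infty$.

\begin{thm}\label{T6}
Let $u$ be as in Theorem \ref{T1}, in any dimension $n$, and assume that
$\int_{B_R^+}\mu|\nabla_yu|^2\le CR^2$ for all large $R$. Then there is
$\omega\in{\rm S}^{n-1}$ such that $\nabla_yu=|\nabla_yu|\,\omega$ in
$\HS$. In particular $u(y,x)=u_o(\omega\cdot y,x)$ for all $y\in\R^n$ and
$x\ge0$, with $u_o$ nondecreasing in its first variable.
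\end{thm}

\PF The cutoff $\phi_m:=\frac1m\sum_{k=m+1}^{2m}\tau_{2^k}$ equals $1$ on
$B_{2^m}^+$. The gradients of the summands live on disjoint annuli and so,
for large $m$,
$$\int_\HS\mu\,|\nabla_yu|^2|\nabla\phi_m|^2
\le\frac1{m^2}\sum_{k=m+1}^{2m}4^{-k}\cdot C\,4^{k+1}=\frac{4C}m .$$
Fix a ball $B\Subset\HS$ and a cutoff $\psi$ equal to $1$ on $B$. For
$\lambda>0$, set
$$\rho_\lambda:=\sqrt{1+\lambda^2|\nabla_yu|^2},\qquad
N_\lambda:=\frac{(\lambda\nabla_yu,\,1)}{\rho_\lambda}.$$
We apply \eqref{main} with $\phi=\lambda\phi_m$. For large $m$ we have
$Z=\rho_\lambda N_\lambda$ on $B$, so letting $m\to+\infty$ we find
\begin{equation}\label{key}
\int_B\mu\,\rho_\lambda^2\,|\nabla N_\lambda|^2\le\Q(\psi)
\qquad\mbox{for every }\lambda>0 .
\end{equation}
The $C^1$ map $N_\lambda$ equals $(0,1)$ outside $\Reg$, hence
$\nabla N_\lambda=0$ a.e.\ there, by \eqref{null}. On $\Reg$, instead,
$\rho_\lambda\to+\infty$ as $\lambda\to+\infty$. By \eqref{key}, the
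Cauchy-Schwarz inequality and dominated convergence,
$$\Big(\int_B|\nabla N_\lambda|\Big)^2\le
\Q(\psi)\int_{B\cap\Reg}\frac1{\mu\,\rho_\lambda^2}\ \longrightarrow\ 0
\qquad\mbox{as }\lambda\to+\infty .$$
On the other hand, $N_\lambda$ converges pointwise and boundedly to
$$N:=\left\{\begin{array}{ll}
\big(\nabla_yu/|\nabla_yu|,\ 0\big)&\mbox{in }\Reg,\\
(0,1)&\mbox{outside }\Reg.
\end{array}\right.$$
Therefore the distributional gradient of $N$ vanishes in $B$. Since $B$ is
arbitrary, $N$ is equal a.e.\ in $\HS$ to a constant. This constant is
either $(\omega,0)$ with $|\omega|=1$, or $(0,1)$, in which case we choose
$\omega$ arbitrarily. In both cases $\nabla_yu=|\nabla_yu|\,\omega$ a.e.,
and then everywhere by continuity. The last assertion follows, with
$u_o(t,x):=u(t\omega,x)$, first for $x>0$ and then for $x=0$ by passing to
the limit.~\CVD

\section{Proof of Theorem \ref{T3}}\label{S4}

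We only have to check that the extension of $v$ meets the hypotheses of
Theorem \ref{T2}. The kernel
$$P(z,x):=\frac s\pi\,\frac{x^{2s}}{(|z|^2+x^2)^{1+s}}$$
has integral $1$ in $z\in\R^2$ and solves
${\rm div}\,(x^{1-2s}\nabla P)=0$ in $\R^3_+$ (see \cite{CafS}, or
differentiate). Hence $u(\cdot,x):=P(\cdot,x)*v$ is a bounded smooth
solution of the same equation, continuous up to the boundary, with
$u(\cdot,0)=v$.

\begin{lemma}\label{L7}
The function $u$ satisfies \eqref{Lip} and is a weak solution of
\eqref{BR}, with $g=0$ and $\mu=c\,x^{1-2s}$ for a suitable constant $c>0$.
\end{lemma}

\PF Take $\chi\in C_0^\infty(\R^2,[0,1])$ equal to $1$ for $|y|\le R+1$,
and write $v=\chi v+(1-\chi)v$. In $B_R^+$ we get
$$|\nabla_yu|\le\|\nabla(\chi v)\|_{L^\infty}
+\|v\|_{L^\infty}\int_{|z|\ge1}|\nabla_zP(z,x)|\,dz .$$
Since $|\nabla_zP|\le Cx^{2s}|z|^{-3-2s}$, this proves \eqref{Lip}.

Next, $P$ is even in $z$ and has integral $1$, so that
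$$x^{1-2s}u_x(y,x)=\frac s\pi\int_{\R^2}
\frac{s|z|^2-x^2}{(|z|^2+x^2)^{2+s}}\,
\big(v(y+z)+v(y-z)-2v(y)\big)\,dz .$$
For $|y|\le R$, the integrand is dominated by the integrable function
$C_R\min\{|z|^2,1\}\,|z|^{-2-2s}$. Thus, for a suitable $c>0$, the function
$-\mu u_x$ is bounded in $B_R^+$ and tends to $(-\Delta)^sv=f(v)$ as
$x\to0^+$. In particular, $\mu|\nabla u|^2\le C_R(\mu+1/\mu)$ is integrable
in $B_R^+$. To obtain \eqref{weak}, we integrate by parts in
$\{x>\delta\}$ and let $\delta\to0^+$.~\CVD
\medskip

It remains to prove stability, which is trivial if $f=0$. If $v_{y_2}>0$,
then $w:=D_2^hu$ is the extension of $D_2^hv>0$, so it is continuous and
positive in the closed half-space. Given $\xi\in\T$, we may then use
$\xi^2/w\in\T$ in \eqref{diff}, and we find
$$\int_{\partial\R^3_+}\frac{D_2^h[f(v)]}{D_2^hv}\,\xi^2
=\int_{\R^3_+}\mu\,\Big(|\nabla\xi|^2
-\Big|\nabla\xi-\frac\xi w\nabla w\Big|^2\Big)
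\le\int_{\R^3_+}\mu\,|\nabla\xi|^2 .$$
The quotient on the left is bounded by the Lipschitz constant of $f$ on the
range of $v$, and it tends to $f'(v)$ a.e.\ as $h\to0$, by \eqref{chain}.
This gives \eqref{stab}.

Conditions $(S)$, \eqref{mu} and \eqref{g2} hold for $\mu=c\,x^{1-2s}$ and
$g=0$. So Theorem \ref{T2} applies, and
$v(y)=u(y,0)=u_o(\omega\cdot y,0)$.~\CVD

\end{document}
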